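\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\val}{\mathbf{v}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Binomial polynomials over finitely generated domains}
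\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The binomial polynomials form a basis of $\Int(\Z)$ which is built
  from a single sequence of interpolation nodes, and they are
  absolutely irreducible. We determine all finitely generated domains
  that have such a basis: an infinite finitely generated domain admits
  a Newton sequence (a simultaneous ordering in the sense of Bhargava)
  if and only if it is of the form $\Z[1/h]$ or $\F_q[T,1/h]$. The
  main step answers questions of Fr\k{a}czyk and Szumowicz about
  function fields. We prove that the coordinate ring of a smooth affine
  curve over a finite field contains arbitrarily large optimal
  interpolation sets if and only if the curve has genus zero. The
  obstruction in positive genus comes from the zeros of the zeta
  function. As a consequence, $\Z$ is the only finitely generated
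  domain whose binomial polynomials are all irreducible. In positive
  characteristic we decide which of them are absolutely irreducible.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $D$ be an integral domain with quotient field $K$ and let
$\Int(D)=\{f\in K[x]\mid f(D)\subseteq D\}$. A sequence
$a_0,a_1,\ldots$ of distinct elements of $D$ is a \emph{Newton
  sequence} if all the polynomials
\begin{equation*}
  B_n=\frac{(x-a_0)(x-a_1)\cdots(x-a_{n-1})}{(a_n-a_0)(a_n-a_1)\cdots(a_n-a_{n-1})}
  \qquad (n\ge 0)
\end{equation*}
belong to $\Int(D)$. They then form a $D$-module basis of $\Int(D)$,
and we call them the \emph{binomial polynomials} of the sequence. For
$D=\Z$ and $a_i=i$ we get $B_n=\binom{x}{n}$. For Dedekind domains,
Newton sequences are the \emph{simultaneous orderings} of
Bhargava~\cite{Bh97,Bh00}.

An irreducible element of a domain is \emph{absolutely irreducible} if
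each of its powers has only one factorization into irreducible
elements, up to order and units. Rissner and Windisch~\cite{RW} proved
that $\binom{x}{n}$ is absolutely irreducible in $\Int(\Z)$ for every
$n\ge 1$. Their proof starts from two properties that every $B_n$ has:
it splits into linear factors, and it takes the value $1$. Absolute
irreducibility has since been characterized over discrete valuation
domains by Frisch, Nakato and Rissner~\cite{FNR} and by Hiebler, Nakato
and Rissner~\cite{HNR}. To carry the theorem of Rissner and Windisch to
other global rings, however, one first has to know which of them have
binomial polynomials at all.

We settle this for all finitely generated domains. The only ones are
$\Z$, $\F_q[T]$, and the rings obtained from them by inverting one
element. Moreover, $\Z$ is the only one of these over which all
binomial polynomials are irreducible. Among finitely generated domains,
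the theorem of Rissner and Windisch therefore characterizes the
integers.

The existence question goes back to Bhargava~\cite{Bh97,Bh00}, who
asked which Dedekind domains admit simultaneous orderings and observed
that $\F_q[T]$ does. Wood~\cite{Wood} excluded the rings of integers of
imaginary quadratic fields, and Adam and Cahen~\cite{AC} excluded all
but finitely many real quadratic fields. Volkov and Petrov~\cite{VP}
introduced a weaker notion, that of an \emph{optimal set}
(Definition~\ref{definition:optimal}), and showed that optimal subsets
of $\Z[i]$ have bounded size. Byszewski, Fr\k{a}czyk and
Szumowicz~\cite{BFS} extended this to imaginary quadratic fields.
Finally, Fr\k{a}czyk and Szumowicz~\cite{FS} proved it for the ring of
integers of every number field other than $\Q$.

Much less is known in positive characteristic. Adam~\cite{Ad05,Ad08}
treated special families of extensions of $\F_q(T)$. Fr\k{a}czyk and
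Szumowicz~\cite[Section~1.2]{FS} ask for which finite extensions of
$\F_q(T)$ the ring of integers has a Newton sequence.
Szumowicz~\cite[Question~5.1]{Sz} asks which affine curves over $\F_q$
have Newton sequences or arbitrarily large optimal sets, and suggests
that the answer depends on the genus.
Theorem~\ref{theorem:optimal} answers both questions.

From~\cite{FS} we take the plan of enclosing an optimal set in a box,
passing to a limit measure and computing its logarithmic energy. The
enclosure is obtained there with linear forms in logarithms. We give an
elementary proof that works in every global field. The final
contradiction in~\cite{FS} is a lattice point discrepancy estimate for
a region with smooth boundary, and it cannot carry over to function
fields, where Riemann--Roch spaces provide large optimal sets in genus
zero. Instead we average over all lattices in the manner of Tate's
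thesis~\cite{Tate}. This shows that an explicit power series, which
depends only on $q$ and on the sizes of the optimal sets, vanishes at
every zero of the zeta function of the curve. We then check that the
series has too few zeros.

Section~\ref{section:results} states the results.
Section~\ref{section:reformulation} reduces the problem to the
distribution of finite sets in residue classes.
Section~\ref{section:toolbox} contains the enclosure in a box and the
case of number fields, and Section~\ref{section:functionfields} treats
function fields. Section~\ref{section:proofs} completes the proofs and
turns to factorizations.

\section{Results}
\label{section:results}

Throughout, finitely generated means finitely generated as a
$\Z$-algebra.

\begin{theorem}\label{theorem:newton}
  An infinite finitely generated domain has a Newton sequence if and
  only if it is isomorphic to $\Z[1/h]$ for a positive integer $h$, or
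  to $\F_q[T,1/h]$ for a finite field $\F_q$ and a non-zero
  $h\in\F_q[T]$.
\end{theorem}

We deduce this from a stronger statement about finite sets.

\begin{definition}\label{definition:optimal}
  A non-empty finite subset $A$ of a domain $D$ is \emph{optimal} if
  \begin{equation*}
    B_{A,a}=\prod_{b\in A\setminus\{a\}}\frac{x-b}{a-b}\in\Int(D)
    \qquad\text{for all } a\in A.
  \end{equation*}
\end{definition}

By Lagrange interpolation, this means that a polynomial of degree less
than $|A|$ lies in $\Int(D)$ as soon as it maps $A$ into $D$.
In~\cite{BFS,FS} such a set is called $(|A|-1)$-optimal.

\begin{theorem}\label{theorem:optimal}
  Let $K$ be a global field, let $S$ be a non-empty finite set of
  places that contains the archimedean ones, and let $D$ be the ring of
  $S$-integers of~$K$.
  \begin{enumerate}[(i)]
  \item $D$ contains arbitrarily large optimal sets if and only if
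    $K=\Q$ or $K$ is a function field of genus zero.
  \item $D$ contains optimal sets of all sufficiently large
    cardinalities if and only if $K=\Q$, or $K$ is a function field of
    genus zero and $S$ contains a place of degree one. In these cases
    $D$ has a Newton sequence.
  \end{enumerate}
\end{theorem}

If $K$ is a number field and $S$ consists of the archimedean places,
this is the theorem of Fr\k{a}czyk and Szumowicz~\cite{FS}. The main
new case is that of function fields. Note that arbitrarily large
optimal sets do not force a Newton sequence, as $K=\F_q(T)$ with a
single place of degree two shows.

Every Dedekind domain has, for each $n$, a subset with $n+2$ elements
on which integer-valuedness can be tested for all polynomials of degree
at most $n$~\cite[Theorem~4.1]{BFS}. Such a test set has at least $n+1$
elements, and it is optimal if it has exactly $n+1$. Hence we obtain
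the following.

\begin{corollary}
  Let $D$ be a ring of $S$-integers in a function field of positive
  genus. For all large $n$, the least cardinality of a test set for
  integer-valued polynomials of degree at most $n$ is $n+2$.
\end{corollary}

The last theorem concerns factorizations. Its first assertion relies on
the main result of~\cite{RW}.

\begin{theorem}\label{theorem:factorization}
  Let $D$ be a finitely generated domain with a Newton sequence, and
  let $B_n$ be the associated binomial polynomials.
  \begin{enumerate}[(i)]
  \item If $D\cong\Z$, then $B_n$ is absolutely irreducible for all
    $n\ge1$. Otherwise $B_n$ is reducible for some $n\ge 2$.
  \item Let $D$ have positive characteristic and let $n\ge2$. If
    $n=|D/P^j|$ for a maximal ideal $P$ and some $j\ge1$, then $B_n$ is
    absolutely irreducible. Otherwise $B_n$ is reducible.
  \end{enumerate}
\end{theorem}

\section{Binomial polynomials and optimal sets}
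\label{section:reformulation}

\begin{remark}\label{remark:segments}
  A sequence of distinct elements is a Newton sequence if and only if
  all its initial segments are optimal. Indeed, $B_n=B_{A,a_n}$ for
  $A=\{a_0,\ldots,a_n\}$. Conversely, the matrix $(B_k(a_i))$ of a
  Newton sequence is unitriangular over $D$. So a polynomial of degree
  at most $n$ that maps $a_0,\ldots,a_n$ into $D$ is a $D$-linear
  combination of $B_0,\ldots,B_n$.
\end{remark}

We first reduce Theorem~\ref{theorem:newton} to the setting of
Theorem~\ref{theorem:optimal}.

\begin{proposition}\label{proposition:dedekind}
  A finitely generated domain $D$ with a Newton sequence is a ring of
  $S$-integers in a global field, with $S$ finite and non-empty.
\end{proposition}

\begin{proof}
  Let $\mm$ be a maximal ideal of $D$. The field $D/\mm$ is finite by
  the Nullstellensatz. As $D$ is infinite, $\mm\neq0$. Let $n$ be
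  minimal such that $a_n\equiv a_i \bmod\mm$ for some $i<n$. Then
  $\Delta=\prod_{i<n}(a_n-a_i)$ lies in $\mm$. For $y\in\mm$ we have
  \begin{equation*}
    B_n(a_0+y)=\frac{y}{\Delta}\prod_{0<i<n}(a_0+y-a_i)\in D,
  \end{equation*}
  and the product is a unit of $D_\mm$. Therefore
  $\mm D_\mm=\Delta D_\mm$, and $D_\mm$ is a discrete valuation domain.

  So $D$ is a Dedekind domain. Being finitely generated of dimension
  one, it has a global field as its quotient field. It is the
  intersection of the valuation rings that contain its finitely many
  generators, and only finitely many places fail to have this property.
  At least one place fails because $D$ is not a field.
\end{proof}

\begin{notation}\label{notation:global}
  From now on $K$, $S$ and $D$ are as in Theorem~\ref{theorem:optimal},
  and $s=|S|$. Constants may depend on $K$ and $S$.
  \begin{enumerate}
  \item The letter $P$ denotes a maximal ideal of $D$, that is, a place
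    outside $S$. Its valuation is $\val_P$, and $\Nm(P)=|D/P|$.
  \item For $v\in S$, we write $|\cdot|_v$ for the normalized absolute
    value on the completion $K_v$. It satisfies
    $|y+z|_v\le4\max(|y|_v,|z|_v)$.
  \item We put $K_S=\prod_{v\in S}K_v$ and
    $|z|_S=\prod_{v\in S}|z_v|_v$. For non-zero $a\in D$, the product
    formula gives $\Nm(a):=|D/aD|=|a|_S$.
  \item For real $M\ge0$ with fractional part $\{M\}$, we put
    \begin{equation*}
      \beta(M)=\{M\}(1-\{M\})\quad\text{and}\quad \psi(M)=M^2-M+\beta(M).
    \end{equation*}
    Thus $\psi$ is the convex function that equals $M(M-1)$ at the
    integers and is linear in between.
  \end{enumerate}
\end{notation}

A finite set is \emph{almost uniform} modulo an ideal if the numbers of
its elements in any two residue classes differ by at most one. The
following criterion is known~\cite{VP,BFS}. We include a proof that
covers our setting.

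\begin{lemma}\label{lemma:uniform}
  A non-empty finite set $A\subseteq D$ is optimal if and only if it is
  almost uniform modulo $P^j$ for all $P$ and all $j\ge1$.
\end{lemma}

\begin{proof}
  Fix $P$, put $Q=\Nm(P)$, and let $n_j(z)$ be the number of elements
  of $A$ congruent to $z$ modulo $P^j$. For $a\in A$ and
  $z\in D\setminus A$ we have
  \begin{equation}\label{eq:lagrange}
    \val_P(B_{A,a}(z))=\sum_{j:\; z\not\equiv a \bmod P^j}\bigl(n_j(z)-n_j(a)+1\bigr).
  \end{equation}
  If $A$ is almost uniform modulo all $P^j$, then no term is negative.

  Conversely, let $j$ be minimal such that $A$ is not almost uniform
  modulo $P^j$. Then some class modulo $P^{j-1}$ contains two classes
  modulo $P^j$ whose counts differ by at least two. Otherwise, since
  all counts modulo $P^{j-1}$ equal $k$ or $k+1$ for some $k$, all
  counts modulo $P^j$ would lie between $\lfloor k/Q\rfloor$ and
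  $\lceil (k+1)/Q\rceil=\lfloor k/Q\rfloor+1$.

  Start in the richer of the two classes and pass repeatedly to a
  subclass with the most elements of $A$. This leads to some $a\in A$.
  Start in the poorer class and pass repeatedly to a subclass with the
  fewest elements. This leads to some $z\in D\setminus A$. We have
  $n_j(a)\ge n_j(z)+2$ and $n_i(a)>n_i(z)$ for $i>j$. So the
  sum~\eqref{eq:lagrange} is negative.
\end{proof}

\begin{corollary}\label{corollary:energy}
  Let $A\subseteq D$ be optimal, $n=|A|$ and $a\in A$. Then
  \begin{align}
    \sum_{b\in A\setminus\{a\}}\log\Nm(a-b)
    &\le\sum_{P}\sum_{j\ge1}\left\lfloor\frac{n-1}{\Nm(P)^j}\right\rfloor\log\Nm(P),
      \label{eq:potential}\\
    \sum_{\substack{b,b'\in A\\ b\ne b'}}\log\Nm(b-b')
    &=\sum_{P}\sum_{j\ge1}\Nm(P)^j\,\psi\!\left(\frac{n}{\Nm(P)^j}\right)\log\Nm(P).
      \label{eq:energy}
  \end{align}
\end{corollary}

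\begin{proof}
  Put $Q=\Nm(P)^j$. Each class modulo $P^j$ contains
  $\lfloor n/Q\rfloor$ or $\lceil n/Q\rceil$ elements of $A$. So at
  most $\lceil n/Q\rceil-1=\lfloor (n-1)/Q\rfloor$ other elements are
  congruent to $a$. Since $\psi$ is linear between consecutive
  integers, there are exactly $Q\psi(n/Q)$ ordered pairs of distinct
  congruent elements.
\end{proof}

\section{Number-theoretic toolbox}
\label{section:toolbox}

We need the following classical results.

\begin{fact}[{Weil; see~\cite[Chapter~5]{Rosen}}]\label{fact:weil}
  Let $K$ be a function field of genus $g$ with full constant field
  $\F_q$ and class number $h_K$. There are exactly $h_K$ divisor
  classes of each degree, and
  \begin{equation*}
    Z_S(t):=\prod_{P\notin S}\frac{1}{1-t^{\deg P}}
    =\frac{L_K(t)\prod_{v\in S}(1-t^{\deg v})}{(1-t)(1-qt)}.
  \end{equation*}
  Here $L_K$ is a polynomial of degree $2g$ with
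  $L_K(1/q)=h_Kq^{-g}$, and all its zeros lie on the circle
  $|t|=q^{-1/2}$. In particular,
  \begin{equation*}
    \Pi_j:=\sum_{P\notin S,\ \deg P\mid j}\deg P=q^j+O(q^{j/2}),
  \end{equation*}
  and $D$ has maximal ideals of every sufficiently large degree.
\end{fact}

\begin{fact}[Mertens' estimate]\label{fact:mertens}
  For $X\ge1$, we have
  \begin{equation*}
    \sum_{\Nm(P)^j\le X}\frac{\log\Nm(P)}{\Nm(P)^{j}}=\log X+O(1).
  \end{equation*}
\end{fact}

For function fields, this follows from Fact~\ref{fact:weil}. For number
fields, it follows from the prime ideal theorem with its classical
error term.

\begin{fact}[{Hecke~\cite{Hecke}, Mitsui~\cite{Mitsui}}]\label{fact:hecke}
  Let $K$ be a number field with ring of integers $\calO_K$, and let
  $\Omega$ be a non-empty open subset of $K\otimes_\Q\R$. For all
  sufficiently large real $X$, the set $X\Omega$ contains a prime
  element of $\calO_K$. Moreover, the number of principal prime ideals
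  of norm at most $X$ is $\gg X/\log X$.
\end{fact}

\subsection{Optimal sets lie in small boxes}

A \emph{box} of \emph{size} $\prod_v r_v$ is a set of the form
$\{z\in K_S\mid |z_v-c_v|_v\le r_v\text{ for all }v\in S\}$ with
$r_v>0$.

\begin{lemma}\label{lemma:count}
  There is a constant $C_1$ such that each box of size $V$ contains at
  most $C_1\max(1,V)$ elements of $D$.
\end{lemma}

\begin{proof}
  For $k\ge1$, a ball of radius $r$ in $K_v$ is covered by $O(k)$ balls
  of radius $r/k$. So the box is covered by $O(\max(1,V))$ boxes of
  size less than $4^{-s}$. Two distinct elements of $D$ in such a box
  would satisfy $\Nm(a-b)<1$, which is impossible.
\end{proof}

For rings of integers of number fields, the next result
is~\cite[Theorem~3.1]{FS}.

\begin{proposition}\label{proposition:box}
  For an optimal set $A$ with $n$ elements, put
  $R_v=\max_{a,b\in A}|a-b|_v$. Then $\prod_{v\in S}R_v=O(n)$ as
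  $n\to\infty$.
\end{proposition}

\begin{proof}
  Assume the contrary. Then there is a sequence of optimal sets along
  which both $n$ and $\ell=\log(n^{-1}\prod_vR_v)$ tend to infinity.
  All asymptotic notation refers to this sequence. For $a\in A$,
  $v\in S$ and $t\ge0$, put
  \begin{equation*}
    A_v(a,t)=\{b\in A\mid |a-b|_v\le R_ve^{-t}\},\qquad
    p_v(a,t)=\frac{|A_v(a,t)|-1}{n},
  \end{equation*}
  and
  \begin{equation*}
    u_v(a)=\int_0^\infty p_v(a,t)\,dt=\frac1n\sum_{b\ne a}\log\frac{R_v}{|a-b|_v}.
  \end{equation*}
  By~\eqref{eq:potential} and Fact~\ref{fact:mertens}, we have
  $\sum_{b\ne a}\log\Nm(a-b)\le n(\log n+O(1))$. Hence
  \begin{equation}\label{eq:lower}
    \sum_{v\in S}u_v(a)\ge(1-o(1))\,\ell\qquad\text{uniformly for }a\in A.
  \end{equation}
  By Lemma~\ref{lemma:count}, all choices of $c_v\in A$ and $t_v\ge0$
  satisfy
  \begin{equation}\label{eq:intersection}
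    \Bigl|\bigcap_{v\in S}A_v(c_v,t_v)\Bigr|\le C_1\max\bigl(1,\,ne^{\ell-\sum_vt_v}\bigr).
  \end{equation}
  If $ne^{\ell-t}<1$, then $A_v(a,t)=\{a\}$, because non-zero elements
  of $D$ have norm at least $1$. Together with~\eqref{eq:intersection}
  this gives $p_v(a,t)\le C_1e^{\ell-t}$ for all $t$, and so
  \begin{equation}\label{eq:tail}
    \int_\ell^\infty p_v(a,t)\,dt\le C_1.
  \end{equation}

  Put $\delta=1/(2s^3)$. Let $\tau_v$ be the largest $t$ such that
  $p_v(c,t)\ge1-\delta$ for some $c\in A$. Let $c_v$ be such an element
  and put $Y_v=A_v(c_v,\tau_v)$.

  \textbf{Claim.} $\sum_v\tau_v=(1+o(1))\,\ell$.

  The intersection of the sets $Y_v$ has at least $n/2$ elements, so
  $\sum_v\tau_v\le\ell+O(1)$ by~\eqref{eq:intersection}. For the lower
  bound, fix an integer $J\ge2$. For $a\in A$, let $t_v(a)$ be the
  largest $t\in\{0,\ell/J,2\ell/J,\ldots,\ell\}$ with
  $p_v(a,t)\ge1/J$.

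  For given $v$ and $t$, choose a maximal family of pairwise disjoint
  sets $A_v(c,t)$ with $p_v(c,t)\ge1/J$. It has at most $J$ members,
  and each $a$ with $p_v(a,t)\ge1/J$ satisfies
  $|a-c|_v\le4R_ve^{-t}$ for one of their centres $c$. Consequently,
  the elements $a$ with $\sum_vt_v(a)>(1+1/J)\ell$ lie in at most
  $(J+1)^sJ^s$ boxes of size at most $4^sne^{-\ell/J}$. By
  Lemma~\ref{lemma:count} there are only $o(n)$ such elements. So we
  can choose $a\in A$ with $\sum_vt_v(a)\le(1+1/J)\ell$.

  We have $p_v(a,t)<1-\delta$ for $t>\tau_v$, and $p_v(a,t)<1/J$ for
  $t_v(a)+\ell/J\le t\le\ell$. With~\eqref{eq:tail} we obtain
  \begin{equation*}
    u_v(a)\le(1-\delta)\,t_v(a)+\delta\tau_v+2\ell/J+C_1.
  \end{equation*}
  Summing over $v$ and using~\eqref{eq:lower} gives
  \begin{equation*}
    \sum_v\tau_v\ge\Bigl(1-\frac{2s+1}{\delta J}-o(1)\Bigr)\ell.
  \end{equation*}
  Since $J$ is arbitrary, the claim follows.

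  Now choose $w\in S$ with $\tau_w\ge(1-o(1))\ell/s$. By the definition
  of $R_w$ there is $z\in A$ with $|z-c_w|_w\ge R_w/4$. Since
  $\tau_w\to\infty$, every $b\in Y_w$ satisfies $|z-b|_w\ge R_w/16$. So
  $p_w(z,t)\le\delta$ for $t>\log16$, and~\eqref{eq:tail} gives
  \begin{equation*}
    u_w(z)\le\delta\ell+O(1).
  \end{equation*}
  Let $v\ne w$. At most $s\delta n$ elements of $A$ lie outside
  $\bigcap_{v'\ne v}Y_{v'}$. Hence~\eqref{eq:intersection} gives
  \begin{equation*}
    p_v(z,t)\le s\delta+\frac{C_1}{n}+C_1\exp\Bigl(\ell-\sum_{v'\ne v}\tau_{v'}-t\Bigr).
  \end{equation*}
  By the claim, $\ell-\sum_{v'\ne v}\tau_{v'}=\tau_v+o(\ell)$. Using
  $p_v\le1$ up to this value of $t$, and~\eqref{eq:tail} beyond $\ell$,
  we get $u_v(z)\le\tau_v+s\delta\ell+o(\ell)$. Altogether,
  \begin{equation*}
    \sum_{v\in S}u_v(z)\le\Bigl(1-\frac1s+s^2\delta+o(1)\Bigr)\ell
    =\Bigl(1-\frac1{2s}+o(1)\Bigr)\ell,
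  \end{equation*}
  which contradicts~\eqref{eq:lower}.
\end{proof}

\subsection{Number fields}

For Theorem~\ref{theorem:newton} we need the result of~\cite{FS} with
finite places allowed in $S$. The proof below ends by counting zeros of
an entire function. The same device shows that there are no bounded
measurable Steinhaus sets, cf.~\cite[Section~2.3]{Kol}.

\begin{proposition}\label{proposition:numberfields}
  If $K$ is a number field of degree $d\ge2$, then the optimal subsets
  of $D$ have bounded cardinality.
\end{proposition}

\begin{proof}
  Assume that there are optimal sets $A$ with $n=|A|\to\infty$. After a
  translation, $0\in A$. By Proposition~\ref{proposition:box} and
  Dirichlet's $S$-unit theorem, we can multiply $A$ by a unit of $D$
  so that its elements are $O(n^{1/d})$ in every complex embedding and
  $O(1)$ at the finite places of $S$. Multiplying further by a fixed
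  positive integer, we get a set $A'\subseteq\calO_K$ whose elements
  have all conjugates $O(n^{1/d})$. By Lemma~\ref{lemma:uniform}, for
  large $n$ the $n$ elements of $A'$ are pairwise incongruent modulo
  every prime ideal of $\calO_K$ of norm at least $n$.

  The entire functions
  \begin{equation*}
    F_n(z)=\frac1n\sum_{a\in A'}\exp\bigl(2\pi i z\Tr(a)/n^{1/d}\bigr)
  \end{equation*}
  satisfy $|F_n(z)|\le e^{C|z|}$ with a fixed $C$. A subsequence
  converges to an entire function $F$ with the same bound and
  $F(0)=1$. By Jensen's formula, $F$ has $O(X)$ zeros in $|z|\le X$.

  Let $0\ne\xi\in\calO_K$ and $t=|N_{K/\Q}(\xi)|^{1/d}$. By
  Fact~\ref{fact:hecke}, there are prime elements $\varpi_n$ with
  $|N_{K/\Q}(\varpi_n)|\ge n$ and $\varpi_n/n^{1/d}\to\xi/t$ in
  $K\otimes_\Q\R$. In particular, $|N_{K/\Q}(\varpi_n)|=n+o(n)$. For
  large $n$, the map $a\mapsto\exp(2\pi i\Tr(\xi a/\varpi_n))$ is a
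  non-trivial character of $\calO_K/\varpi_n\calO_K$. The set $A'$
  represents all but $o(n)$ residue classes, each of them once. So the
  sum of this character over $A'$ is $o(n)$. Since
  $\xi n^{1/d}/\varpi_n\to t$, it follows that $F(t)=0$.

  At most $d$ prime ideals have the same norm. By
  Fact~\ref{fact:hecke}, we have thus found $\gg X^d/\log X$ distinct
  zeros of $F$ in $[0,X]$. This is impossible for $d\ge2$.
\end{proof}

\section{Function fields and the zeros of the zeta function}
\label{section:functionfields}

In this section, $K$ is a function field of genus $g$ with full
constant field $\F_q$.

\begin{notation}
  We write $E_v$ for the coefficient of a place $v$ in a divisor $E$,
  and $\calL(E)$ for the Riemann--Roch space of $E$. For $v\in S$ we
  fix a uniformizer $\pi_v$ of the valuation ring
  $\calO_v\subseteq K_v$. We put $\calO=\prod_{v\in S}\calO_v$ and
  normalize the Haar measure on $K_S$ so that $\calO$ has volume $1$.
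  Finally,
  \begin{equation*}
    \gamma=\sum_{j\ge1}(\Pi_jq^{-j}-1),
  \end{equation*}
  which converges by Fact~\ref{fact:weil}.
\end{notation}

\subsection{Lattice averages}

For a divisor $G$ of degree $k$ and $u\in\calO^\times$, let
\begin{equation*}
  \Lambda(G,u)=\bigl\{(u_v\pi_v^{G_v}a)_{v\in S}\bigm|
  a\in K,\ \val_P(a)\ge-G_P\text{ for all }P\notin S\bigr\}.
\end{equation*}
By the Riemann--Roch theorem, this is a discrete cocompact subgroup of
$K_S$ of covolume $q^{g-1-k}$. For each $k\ge0$ we fix representatives
$G$ of the $h_K$ divisor classes of degree $k$.

\begin{definition}
  A \emph{test function} is a continuous function
  $\varphi\colon K_S\to[0,\infty)$ that vanishes outside $\calO$ and
  has integral $1$. We put
  \begin{equation*}
    I(\varphi)=\int_\calO\varphi(z)\log_q|z|_S\,dz
  \end{equation*}
  and, for $k\ge0$,
  \begin{equation*}
    \theta_k(\varphi)=\frac{q^{g-1-k}}{h_K}\sum_{G}\int_{\calO^\times}
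    \sum_{0\ne\lambda\in\Lambda(G,u)}\varphi(\lambda)\,du.
  \end{equation*}
  Here $G$ runs over the representatives of degree $k$, and $du$ is the
  Haar probability measure on $\calO^\times$.
\end{definition}

For an effective divisor $F$ supported on $S$, let $\varphi_F$ be the
mean value of $\varphi$ on the set
$\prod_{v\in S}\pi_v^{F_v}\calO_v^\times$. The series
\begin{equation*}
  \Phi_\varphi(t)=\sum_F\varphi_F\,t^{\deg F}
\end{equation*}
has non-negative coefficients, and it converges for $|t|<1$ because
$\varphi$ is bounded. The first identity below is a form of the
unfolding of Tate's zeta integral~\cite{Tate}.

\begin{lemma}\label{lemma:tate}
  Every test function $\varphi$ satisfies
  \begin{align}
    \sum_{k\ge0}\theta_k(\varphi)(qt)^k&=\frac{q^{g-1}(q-1)}{h_K}\,Z_S(t)\,\Phi_\varphi(t),
    \label{eq:unfold}\\
    \sum_{k\ge0}\bigl(\theta_k(\varphi)-1\bigr)&=I(\varphi)-\gamma.
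    \label{eq:sumrule}
  \end{align}
\end{lemma}

\begin{proof}
  Let $a\ne0$ be as in the definition of $\Lambda(G,u)$ and put
  $H=G+\dv(a)$. The corresponding lattice point lies in $\calO$ if and
  only if $H$ is effective. In that case, the mean over $u$ of the
  value of $\varphi$ at this point is $\varphi_F$, where $F$ is the
  part of $H$ supported on $S$. Each effective divisor of degree $k$
  arises from exactly one $G$ and exactly $q-1$ elements $a$. Splitting
  $H$ into its parts on and off $S$ gives~\eqref{eq:unfold}.

  Let $J(t)$ be the right-hand side of~\eqref{eq:unfold} multiplied by
  $1-qt$. By Fact~\ref{fact:weil}, it is holomorphic for $|t|<1$. The
  set $\prod_v\pi_v^{F_v}\calO_v^\times$ has volume $\omega q^{-\deg F}$
  with $\omega=\prod_v(1-q^{-\deg v})$, and on it
  $\log_q|z|_S=-\deg F$. Hence
  \begin{equation*}
    \omega\,\Phi_\varphi(1/q)=1\quad\text{and}\quad
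    \omega\,q^{-1}\Phi_\varphi'(1/q)=-I(\varphi).
  \end{equation*}
  The first equation and $L_K(1/q)=h_Kq^{-g}$ give $J(1/q)=1$. So
  \begin{equation*}
    \sum_{k\ge0}\bigl(\theta_k(\varphi)-1\bigr)(qt)^k=\frac{J(t)-1}{1-qt}
  \end{equation*}
  is holomorphic for $|t|<1$. The series therefore converges at
  $t=1/q$, with value $-q^{-1}J'(1/q)$. Finally, near $t=1/q$ we have
  \begin{equation*}
    t\,\frac{J'(t)}{J(t)}=\sum_{j\ge1}(\Pi_j-q^j)\,t^j+t\,\frac{\Phi_\varphi'(t)}{\Phi_\varphi(t)},
  \end{equation*}
  and at $t=1/q$ this equals $\gamma-I(\varphi)$.
\end{proof}

\subsection{The limit of a sequence of optimal sets}
\label{subsection:limit}

Suppose that we are given a sequence of optimal sets $A$ with
$n=|A|\to\infty$. We suppress the index of the sequence and pass to
subsequences freely. We may assume that $0\in A$ and that
\begin{equation*}
  n/q^m\to\alpha\quad\text{with}\quad1\le\alpha<q
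\end{equation*}
for suitable integers $m\to\infty$. By
Proposition~\ref{proposition:box}, we have $A\subseteq\calL(E)$ for a
divisor $E$ supported on $S$ with $\deg E\le m+O(1)$. After enlarging
$E$ and passing to a subsequence, $\deg E=m+c$ with a fixed integer
$c\ge0$.

Put $y=(\pi_v^{E_v})_{v\in S}$. Then $yA\subseteq\calO$ and
\begin{equation}\label{eq:scaling}
  \log_q|y(a-b)|_S=\log_q\Nm(a-b)-(m+c)\qquad(a\ne b\in A).
\end{equation}
Since $\calO$ is compact, we may assume that the uniform probability
measures on the sets $yA$ converge weakly.

Let $F$ be a fixed effective divisor supported on $S$. For large $m$, a
coset of $\prod_v\pi_v^{F_v}\calO_v$ contains at most
$|\calL(E-F)|=q^{m+c+1-g-\deg F}$ points of $yA$. So the limit measure
has a density $\rho$, which vanishes outside $\calO$ and satisfies
\begin{equation*}
  0\le\rho\le\kappa:=q^{c+1-g}/\alpha.
\end{equation*}
We define
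\begin{equation*}
  f(z)=\int\rho(w+z)\rho(w)\,dw\quad\text{and}\quad
  V(z)=\int\rho(w)\log_q|z-w|_S\,dw.
\end{equation*}
As $\rho$ is bounded, $f$ is a test function and $V$ is continuous.

\begin{lemma}\label{lemma:convergence}
  We have $n^{-2}\sum_{a\ne b}\log_q|y(a-b)|_S\to I(f)$. If $a\in A$
  is chosen so that $ya\to z$, then
  $n^{-1}\sum_{b\ne a}\log_q|y(a-b)|_S\to V(z)$.
\end{lemma}

\begin{proof}
  If each $\log_q|\cdot|_v$ is replaced by the continuous function
  $\max(\log_q|\cdot|_v,-X)$, both statements follow from weak
  convergence. By Lemma~\ref{lemma:count}, and because non-zero
  elements of $D$ have norm at least $1$, the number of $b\ne a$ with
  $|y(a-b)|_v\le\varepsilon$ is $O(\varepsilon n)$, uniformly in $a$
  and $\varepsilon>0$. So the replacement changes the averages by
  $O(q^{-X})$. The same holds for the integrals, because $\rho$ is
  bounded. Now let $X\to\infty$.
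\end{proof}

The next proposition is the key step. It determines all lattice
averages of $f$, and the result does not involve the curve.

\begin{proposition}\label{proposition:theta}
  Put $M_k=\alpha q^{k-c}$. Then
  \begin{equation*}
    \theta_k(f)=\psi(M_k)/M_k^2\qquad\text{for all }k\ge0.
  \end{equation*}
  If $M_k$ is an integer, then $\rho$ takes only the values $0$ and
  $\kappa$ almost everywhere. Moreover, for each representative $G$ of
  degree $k$ and almost all $u$, we then have
  $\sum_{\lambda\in\Lambda(G,u)}\rho(z+\lambda)=\kappa M_k$ for almost
  all $z$.
\end{proposition}

\begin{proof}
  Let $\Lambda=\Lambda(G,u)$ with $\deg G=k$. Its covolume is
  $q^{g-1-k}=1/(\kappa M_k)$. Put $\sigma=\rho/\kappa$ and
  $\nu(z)=\sum_{\lambda\in\Lambda}\sigma(z+\lambda)$, and denote mean
  values over $K_S/\Lambda$ by $\langle\cdot\rangle$. Then
  $\langle\nu\rangle=M_k$. Unfolding the integral that defines $f$
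  gives
  \begin{equation}\label{eq:variance}
    q^{g-1-k}\sum_{0\ne\lambda\in\Lambda}f(\lambda)
    =\frac{1}{M_k^2}\Bigl\langle\nu(z)^2-\sum_{\lambda\in\Lambda}\sigma(z+\lambda)^2\Bigr\rangle.
  \end{equation}
  If numbers in $[0,1]$ have sum $\nu$, then the sum of their squares
  is at most $\lfloor\nu\rfloor+\{\nu\}^2=\nu-\beta(\nu)$. So the
  function being averaged in~\eqref{eq:variance} is at least
  $\psi(\nu(z))$. Since $\psi$ is convex, we obtain
  \begin{equation}\label{eq:inequality}
    \theta_k(f)\ge\psi(M_k)/M_k^2.
  \end{equation}

  Next we compute $I(f)$. The function $\chi(M)=1-\psi(M)/M^2$ is
  continuous for $M>0$ and satisfies $0\le\chi(M)\le1/M$. It equals $1$
  for $M\le1$. Since eventually $n<q^{m+1}$,
  Equation~\eqref{eq:energy} gives
  \begin{align*}
    \frac1{n^2}\sum_{a\ne b}\log_q\Nm(a-b)
    &=\sum_{j=1}^m\Pi_jq^{-j}\bigl(1-\chi(n/q^j)\bigr)\\
    &=m+\gamma-\sum_{l\ge0}\chi(\alpha q^l)+o(1).
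  \end{align*}
  In the last step we put $l=m-j$ and used $\Pi_jq^{-j}\to1$ and
  dominated convergence. By~\eqref{eq:scaling} and
  Lemma~\ref{lemma:convergence},
  \begin{equation*}
    I(f)-\gamma=-c-\sum_{l\ge0}\chi(\alpha q^l)
    =\sum_{k\ge0}\Bigl(\frac{\psi(M_k)}{M_k^2}-1\Bigr).
  \end{equation*}
  Comparing with~\eqref{eq:sumrule}, we see that~\eqref{eq:inequality}
  is an equality for every $k$.

  Finally, let $M_k$ be an integer. For each $G$ and almost all $u$,
  the mean value in~\eqref{eq:variance} equals $\psi(M_k)=M_k^2-M_k$.
  On the other hand, $\langle\nu^2\rangle\ge M_k^2$ and
  $\langle\sum_\lambda\sigma(z+\lambda)^2\rangle\le M_k$. Both must be
  equalities, so $\nu=M_k$ and $\sigma^2=\sigma$ almost everywhere.
\end{proof}

\subsection{Positive genus}

\begin{lemma}\label{lemma:zeros}
  For $1\le\alpha<q$, the power series
  \begin{equation*}
    W_\alpha(t)=(1-t)(1-qt)\sum_{l\ge0}\psi(\alpha q^l)\,(t/q)^l
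  \end{equation*}
  converges for $|t|<1$. It has at most one zero on the circle
  $|t|=q^{-1/2}$, counted with multiplicity.
\end{lemma}

\begin{proof}
  For $0\le z\le q$, put $\eta(z)=z(q-z)-\beta(z)$. This function
  equals $z(q-z)$ at the integers and is linear in between. Writing
  $\|z\|$ for the distance from $z$ to $\Z$, we therefore have
  \begin{equation}\label{eq:eta}
    (q-1)\|z\|\le\eta(z)\le(q-1)\min(z,q-z).
  \end{equation}
  Put $z_l=q\{\alpha q^{l-1}\}$ and $\delta_l=q^{-l}\eta(z_l)$. Then
  $z_0=\alpha$, $z_{l+1}=q\{z_l\}$, and
  $\eta(z_l)=q^2\beta(\alpha q^{l-1})-\beta(\alpha q^l)$. The
  definition of $\psi$ now gives
  \begin{equation*}
    q^{-l}\bigl(\psi(\alpha q^l)-q^2\psi(\alpha q^{l-1})\bigr)=(q-1)\alpha-\delta_l
    \qquad(l\ge0).
  \end{equation*}
  As $\psi(\alpha/q)=0$, it follows that
  $W_\alpha(t)=\sum_{l\ge0}e_lt^l$ with
  \begin{equation*}
    e_0=\psi(\alpha)\quad\text{and}\quad e_l=\delta_{l-1}-\delta_l\quad(l\ge1).
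  \end{equation*}
  By~\eqref{eq:eta}, we have
  $\delta_{l+1}\le q^{-l}(q-1)\|z_l\|\le\delta_l$. So all $e_l$ are
  non-negative. Since $\delta_l\to0$ and
  $\psi(\alpha)\ge2(\alpha-1)$, we get
  \begin{equation}\label{eq:small}
    \sum_{l\ge2}e_l=\delta_1\le(q-1)\|\alpha\|\le(q-1)(\alpha-1)\le\frac{q-1}{2}\,e_0.
  \end{equation}
  In particular, the series converges for $|t|<1$. For $\alpha=1$ it
  equals $(q-1)t$ and has no zero on the circle.

  Let $\alpha>1$, so that $e_0>0$. Assume that $t_1$ and $t_2$ are two
  zeros on the circle, where $t_1=t_2$ stands for a multiple zero. The
  divided difference of $W_\alpha(t)/t$ at these points vanishes (for
  $t_1=t_2$, take the derivative). That is,
  \begin{equation*}
    \frac{e_0}{t_1t_2}=\sum_{l\ge2}e_l\sum_{i=0}^{l-2}t_1^it_2^{l-2-i}.
  \end{equation*}
  For $l\ge2$ we have $l-1\le2^{l/2}\le2q^{(l-2)/2}$. Taking absolute
  values and using~\eqref{eq:small}, we obtain
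  \begin{equation*}
    e_0\le\sum_{l\ge2}(l-1)q^{-l/2}e_l\le\frac2q\sum_{l\ge2}e_l\le\frac{q-1}{q}\,e_0,
  \end{equation*}
  a contradiction.
\end{proof}

\begin{proposition}\label{proposition:genus}
  If $g\ge1$, then the optimal subsets of $D$ have bounded cardinality.
\end{proposition}

\begin{proof}
  Otherwise the construction of Section~\ref{subsection:limit} applies.
  We insert Proposition~\ref{proposition:theta} into~\eqref{eq:unfold}
  and multiply by $(1-t)(1-qt)$. This gives
  \begin{equation*}
    \frac{(qt)^c}{\alpha^{2}}\,W_\alpha(t)
    =\frac{q^{g-1}(q-1)}{h_K}\,L_K(t)\,\Phi_f(t)\prod_{v\in S}(1-t^{\deg v}).
  \end{equation*}
  All factors are holomorphic for $|t|<1$. By Fact~\ref{fact:weil},
  $W_\alpha$ has at least $2g\ge2$ zeros on the circle $|t|=q^{-1/2}$,
  counted with multiplicity. This contradicts Lemma~\ref{lemma:zeros}.
\end{proof}

\subsection{Genus zero}

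\begin{proposition}\label{proposition:rational}
  Let $g=0$ and suppose that $S$ contains no place of degree one. Then
  for all large $m$ there is no optimal set with $q^m+1$ elements.
\end{proposition}

\begin{proof}
  Assume that such sets exist for infinitely many $m$. We apply the
  construction of Section~\ref{subsection:limit} with $\alpha=1$. Then
  $M_k$ is an integer for all $k\ge c$. By
  Proposition~\ref{proposition:theta}, we may assume that $\rho$ is
  $\kappa$ times the indicator function of a set $U\subseteq\calO$.
  Moreover, $\theta_k(f)=0$ for $k\le c$. By~\eqref{eq:unfold}, this
  gives $f_F=0$ whenever $\deg F\le c$. As $f$ is continuous and
  non-negative, it vanishes at all $z$ with $|z|_S\ge q^{-c}$.

  For large $m$, the ring $D$ has a maximal ideal of degree $m$. Two
  distinct elements $a,a'\in A$ are congruent modulo this ideal, so
  $\Nm(a-a')\ge q^m$. Along a subsequence, $ya\to z$ and $ya'\to z'$.
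  By~\eqref{eq:scaling} we have $|z-z'|_S\ge q^{-c}$, and hence
  $f(z-z')=0$. So $z$ and $z'$ cannot both have neighbourhoods that
  lie in $U$ up to null sets. We may therefore assume that
  $Y\setminus U$ has positive measure for every open neighbourhood
  $Y\subseteq\calO$ of $z$.

  By~\eqref{eq:potential},
  \begin{equation*}
    \sum_{b\ne a}\log_q\Nm(a-b)\le q^m\sum_{j=1}^m\Pi_jq^{-j}=q^m(m+\gamma+o(1)).
  \end{equation*}
  With~\eqref{eq:scaling} and Lemma~\ref{lemma:convergence}, this
  yields $V(z)\le\gamma-c$.

  For $Y$ as above, let $\varphi(w)$ be the mean value of
  $\rho(\zeta-w)$ over $\zeta\in Y\setminus U$. Then $\varphi$ is a
  test function with $\varphi(0)=0$, and $I(\varphi)$ is the mean value
  of $V$ on $Y\setminus U$. The last assertion of
  Proposition~\ref{proposition:theta} shows that $\theta_k(\varphi)=1$
  for all $k\ge c$. Thus~\eqref{eq:sumrule} reads
  \begin{equation*}
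    \sum_{0\le k<c}\theta_k(\varphi)=I(\varphi)-\gamma+c.
  \end{equation*}
  Let $Y$ shrink to $z$. The right-hand side tends to
  $V(z)-\gamma+c\le0$, so $\theta_k(\varphi)\to0$ for each $k<c$.

  By~\eqref{eq:unfold}, we can write
  \begin{equation*}
    \sum_{k\ge0}\theta_k(\varphi)\,q^kt^k=Z_S(t)\sum_{k\ge0}b_kt^k
    \qquad\text{with } b_k\ge0.
  \end{equation*}
  The coefficients of $Z_S$ are non-negative. All $q+1$ places of
  degree one lie outside $S$, so $Z_S(t)=1+(q+1)t+\cdots$. Comparing
  coefficients up to $t^c$ gives $b_k\to0$ for $k<c$ and $b_c\to q^c$.
  The coefficient of $t^{c+1}$ gives $q^{c+1}\ge(q+1)b_c$. In the limit
  this is a contradiction.
\end{proof}

\section{Proofs of the main results}
\label{section:proofs}

\subsection{Existence of binomial polynomials}

\begin{proof}[Proof of Theorem~\ref{theorem:optimal}]
  The conditions in~(i) are necessary by
  Propositions~\ref{proposition:numberfields}
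  and~\ref{proposition:genus}. Those in~(ii) are then necessary by
  Proposition~\ref{proposition:rational}. For sufficiency we use
  Lemma~\ref{lemma:uniform} and Remark~\ref{remark:segments}.

  If $K=\Q$, then $D=\Z[1/h]$ for some $h$, and $0,1,2,\ldots$ is a
  Newton sequence.

  Let $K$ have genus zero, and let $E$ be an effective divisor of
  degree $m-1$ supported on $S$. Then $\calL(E)\subseteq D$ has $q^m$
  elements. For an ideal of $D$ of norm $q^j$, the Riemann--Roch
  theorem shows that exactly $q^{\max(m-j,0)}$ elements of $\calL(E)$
  lie in the ideal. So the reduction map on $\calL(E)$ is surjective or
  injective. In both cases $\calL(E)$ is almost uniform, and hence it
  is optimal.

  Suppose in addition that $S$ contains a place of degree one. We can
  write $K=\F_q(T)$ where this place is the pole of $T$, and then
  $D=\F_q[T,1/h]$ for some $h$. Following~\cite{Bh97}, enumerate $\F_q$
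  as $c_0=0,c_1,\ldots,c_{q-1}$ and put $a_n=\sum_ic_{n_i}T^i$, where
  $n=\sum_in_iq^i$ is the expansion of $n$ in base $q$. Each block
  $a_{kq^j},\ldots,a_{(k+1)q^j-1}$ is a complete residue system modulo
  every polynomial of degree $j$. So all initial segments are almost
  uniform modulo all prime powers, and $(a_n)$ is a Newton sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:newton}]
  If $D$ has a Newton sequence, then it is a ring of $S$-integers by
  Proposition~\ref{proposition:dedekind}, and it has optimal sets of
  all cardinalities by Remark~\ref{remark:segments}. By
  Theorem~\ref{theorem:optimal}(ii) and the preceding proof, it is of
  the stated form. The preceding proof also exhibits Newton sequences
  in all these rings.
\end{proof}

\subsection{Factorization of binomial polynomials}

\begin{proof}[Proof of Theorem~\ref{theorem:factorization}]
  By Theorem~\ref{theorem:newton}, $D$ is $\Z[1/h]$ or $\F_q[T,1/h]$.
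  Put $\Delta_n=\prod_{i<n}(a_n-a_i)$. The first $n$ and the first
  $n+1$ terms of the sequence are both almost uniform modulo $P^j$. So
  exactly $\lfloor n/\Nm(P)^j\rfloor$ of $a_0,\ldots,a_{n-1}$ are
  congruent to $a_n$, and
  \begin{equation}\label{eq:factorial}
    \val_P(\Delta_n)=\sum_{j\ge1}\bigl\lfloor n/\Nm(P)^j\bigr\rfloor.
  \end{equation}

  We begin with~(ii). Let $n=\Nm(P)^j$. For this case we use a
  valuation matrix as in~\cite{RW}; over discrete valuation domains the
  argument is a special case of~\cite{FNR}. The elements
  $a_0,\ldots,a_{n-1}$ form a complete residue system modulo $P^j$.
  Choose $b_i\in D$ with $\val_P(b_i-a_i)=j$, and put
  $\mathbf A=(\val_P(b_i-a_l))_{0\le i,l<n}$. Then $\mathbf A$ is the
  sum, over $1\le e\le j$, of the $0$-$1$ matrices of the equivalence
  relations $a_i\equiv a_l\bmod P^e$. Each summand is positive
  semidefinite, and the last one is the identity matrix. So $\mathbf A$
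  is invertible. By~\eqref{eq:factorial}, all its row sums equal
  $\val_P(\Delta_n)$, which means that $\val_P(B_n(b_i))=0$ for all
  $i$.

  Suppose that $f_1f_2$ is a power of $B_n$, with
  $f_1,f_2\in\Int(D)$, and write $f_1=r\prod_{l<n}(x-a_l)^{k_l}$ with
  $r\in K$. Then $\val_P(f_1(b_i))=0$ for all $i$. So all entries of
  the vector $\mathbf A(k_0,\ldots,k_{n-1})^t$ are equal. Since
  $\mathbf A$ is invertible with constant row sums, we get
  $k_0=\cdots=k_{n-1}$. Hence $f_1=f_1(a_n)B_n^{k_0}$, and $f_1(a_n)$
  is a unit because $B_n(a_n)=1$. So $B_n$ is absolutely irreducible.

  Now suppose that $n\ge2$ is not of the form $\Nm(P)^j$. Let $n'$ be
  the largest number below $n$ of this form, or $n'=1$ if there is
  none. All norms are powers of $q$, so every $Q=\Nm(P)^j\le n$ divides
  $n'$. Each class modulo such a $P^j$ contains exactly $n'/Q$ of
  $a_0,\ldots,a_{n'-1}$. It therefore contains at least
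  $\lfloor n/Q\rfloor-n'/Q$ of $a_{n'},\ldots,a_{n-1}$.
  By~\eqref{eq:factorial},
  \begin{equation*}
    \frac{B_n}{B_{n'}}=\frac{\Delta_{n'}}{\Delta_n}\prod_{n'\le i<n}(x-a_i)\in\Int(D).
  \end{equation*}
  As $1\le n'<n$, the polynomial $B_n$ is reducible. This proves~(ii).

  It remains to prove~(i). If $D=\Z$, then $|\Delta_n|=n!$
  by~\eqref{eq:factorial}. By induction, $a_0,\ldots,a_{n-1}$ are $n$
  consecutive integers in some order, because $|\Delta_n|=n!$ forces
  $a_n$ to be adjacent to them. So $B_n=\pm\binom{x-k}{n}$ for some
  $k\in\Z$. The substitution $x\mapsto x-k$ is an automorphism of
  $\Int(\Z)$, and $\binom xn$ is absolutely irreducible
  by~\cite[Theorem~1]{RW}. Hence so is $B_n$.

  If $D=\Z[1/h]$ and $p$ is a prime divisor of $h$, then
  $\Delta_p/\Delta_{p-1}$ is a unit by~\eqref{eq:factorial}. So $B_p$
  is associated to $(x-a_{p-1})B_{p-1}$ and is reducible. If
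  $D=\F_q[T,1/h]$, then $B_{q+1}$ is reducible by~(ii).
\end{proof}

\end{document}
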